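\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}{}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[The extended generator]{The extended generator of free L\'evy and $q$-Meixner processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generator, It\^o formula, semimartingale, free Meixner laws, Hardy space, capacity}

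\begin{document}
\begin{abstract}
Bryc expressed the generator of the free-Meixner Markov process, on analytic functions, as a singular integral. We determine the domain of the extended generator and prove his formula on all of it. The result covers the $q$-Meixner processes with $|q|<1$ and, with no moment assumptions, the classical versions of all non-degenerate free L\'evy processes other than the Cauchy processes. Apart from a condition along the atoms, $f(X_t)$ is a semimartingale exactly when $f$ agrees locally, off sets of arbitrarily small capacity, with functions whose derivative is in the Hardy space $\calH^1$.
\end{abstract}
\maketitle

\section{Introduction}
Bryc \cite[Theorem 2.3]{Bryc} showed that the Markov process with free-Meixner laws has the generator
\begin{equation}\label{bryc}
L_tf(x)=\frac{\partial}{\partial x}\int\frac{f(y)-f(x)}{y-x}\,w_{\theta,t+\tau}(dy)
\end{equation}
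on functions analytic in a sufficiently large disk. Here $w_{\theta,t+\tau}$ is the semicircle law with mean $\theta$ and variance $t+\tau$. He pointed out that \eqref{bryc} is a form of It\^o's formula. It has since been extended to twice differentiable functions, for free L\'evy processes with finite variance \cite{Ans} and for $q$-Meixner processes \cite{BW14}. We replace such sufficient conditions on $f$ by a necessary and sufficient one, for both families and without moment assumptions. We also find all Borel functions $f$ for which $f(X_t)$ is a semimartingale.

The idea is the following. Inside the support, $L_tf$ is, up to terms of lower order, a combination of $f'$ and its Hilbert transform. The ratio of the two coefficients changes with time, while $f$ does not. So a drift of finite variation should force each of the two terms to be a measure, and the F. and M. Riesz theorem then excludes a singular part. Thus, away from the atoms, It\^o's formula never acquires a term of local time type. Most of the work lies in carrying this out for an arbitrary Borel function, with estimates that are available only up to a stopping time.

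Section \ref{S:results} describes the processes and the results. Section \ref{S:aux} contains the auxiliary formulas and estimates, and Section \ref{S:proofs} the main proofs. Earlier work and examples are discussed in Appendix \ref{S:notes}.

\section{Results}\label{S:results}
Let $(X_t)$ be a Markov process with $X_0=0$ of one of the two types below. In both cases the transition probabilities are Feller. We take the cadlag version, with the usual augmentation of the natural filtration. To each process we attach functions $b_t,k_t$, a jump kernel $N_t$, and the lines $\ell_j(t)$, $0<t<t_j$, which carry the atoms of $X_t$.

\smallskip
\noindent\textbf{(F)} \emph{Classical versions of free L\'evy processes} \cite{Biane}. For $\gamma\in\RR$ and a finite measure $\sigma$ let
$$
\phi(w)=\gamma+\int\frac{1+uw}{w-u}\,\sigma(du),\qquad \Psi(w)=\int\frac{1+u^2}{|w-u|^2}\,\sigma(du).
$$
We assume that $\phi$ is not constant on the upper half-plane $\CC^+$. This excludes only deterministic motion and the Cauchy processes. The reciprocal $F_t$ of the Cauchy transform of $X_t$ solves $F_t(z)+t\phi(F_t(z))=z$. With $\phi_t=\phi\circ F_t$, the transition probabilities are given by
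\begin{equation}\label{PF}
\int\frac{P_{s,t}(x,dy)}{z-y}=\frac1{z-x-(t-s)\phi_t(z)},\qquad z\in\CC^+.
\end{equation}
For $t>0$ the function $\phi_t$ extends continuously to $\RR$, and we write
$$
\phi_t(x)=b_t(x)-i\pi k_t(x),\qquad N_t(x,dy)=\frac{k_t(y)\,dy}{(y-x)^2}.
$$
If $\Psi(0)<\infty$, there is one line, $\ell_0(t)=t(\gamma-\int u^{-1}\sigma(du))$, with $t_0=1/\Psi(0)$. Otherwise there is none.

\smallskip
\noindent\textbf{(M)} \emph{$q$-Meixner processes} \cite{BW05}. Fix $\theta\in\RR$, $\tau\ge0$ and $-1<q<1$, and write $(a)_\infty=\prod_{j\ge0}(1-aq^j)$. For $\alpha,\beta$ real or complex conjugate, with $|\alpha\beta|<1$, let $m_t(dy;\alpha,\beta)$ be the following rescaled Al-Salam--Chihara law \cite{AW}. Its continuous part is
\begin{equation}\label{ASC}
\frac{(q)_\infty(\alpha\beta)_\infty|(qe^{2i\vartheta})_\infty|^2}{|(\alpha e^{i\vartheta})_\infty(\beta e^{i\vartheta})_\infty|^2}\,k_t(y)\,dy,\qquad y=\theta+2\sqrt{t+\tau}\cos\vartheta,
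\end{equation}
where $k_t$ is the density of $w_{\theta,t+\tau}$. Its atoms are the points $\theta+\sqrt{t+\tau}(c+1/c)$, where $c$ runs over those of the numbers $\alpha q^j,\beta q^j$, $j\ge0$, that have modulus greater than one. We put $P_{s,t}(x,dy)=m_t(dy;\alpha,\beta)$ with
$$
\alpha+\beta=\frac{x-\theta}{\sqrt{t+\tau}},\qquad \alpha\beta=\frac{s+\tau}{t+\tau}.
$$
This is $\sqrt{1-q}$ times the process of \cite{BW05,BW14} with parameters $\theta\sqrt{1-q}$ and $\tau(1-q)$. For $x=\theta+\sqrt{t+\tau}(z+1/z)$ let
$$
b_t(x)=\frac{x-\theta}{2(t+\tau)},\qquad N_t(x,dy)=(1-q)\frac{m_t(dy;qz,q/z)}{(y-x)^2}.
$$
If $c$ is a root of $c^2+\theta c+\tau=0$ of largest modulus, the lines are $\ell_j(t)=\theta+cq^j+(t+\tau)/(cq^j)$, for those $j\geq0$ for which $t_j=|cq^j|^2-\tau$ is positive. The case $q=0$ is the process of \cite{Bryc}. It is also of type (F), with $\phi_t$ the Cauchy transform of $w_{\theta,t+\tau}$.

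\smallskip
For either type let $D=\{(t,x):t>0,\ k_t(x)>0\}$, with sections $D_t$, and let $U=\bigcup_tD_t$. These sets are open, and $U=\RR$ for type (M).

\begin{proposition}\label{P:paths}
Fix $s>0$ and let $\zeta=\inf\{t\ge s:(t,X_t)\in D\}$. The following holds almost surely. On $[s,\zeta)$ the path follows the lines. It leaves $\ell_j$ before time $t_j$, by a jump into $D$ or onto a line of larger index. For every $s'$, the set $\{(t,X_t):\zeta\le t\le s'\}$ is relatively compact in $D$.
\end{proposition}

As in \cite{Bryc}, for bounded Borel $f$ we put
$$
L_tf(x)=\lim_{h\to0^+}\int\frac{f(y)-f(x)}{h}\,P_{t,t+h}(x,dy)
$$
whenever the limit exists. We call $x$ a \emph{regular point} of $f$ if there is a number $f'(x)$ with
$$
\int_{|y-x|<r}|f(y)-f(x)-f'(x)(y-x)|\,dy=o(r^2)\qquad(r\to0),
$$
and if $\pv\int(f(y)-f(x))(y-x)^{-2}dy$ exists. The general form of \eqref{bryc} is
\begin{equation}\label{A}
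A_tf(x)=\begin{cases}
b_t(x)f'(x)+\pv\displaystyle\int(f(y)-f(x))N_t(x,dy),&(t,x)\in D,\\[3mm]
(f\circ\ell_j)'(t)+\displaystyle\int(f(y)-f(x))N_t(x,dy),&x=\ell_j(t),\ t<t_j.
\end{cases}
\end{equation}

\begin{proposition}\label{P:point}
Let $f$ be bounded and Borel, and let $t>0$. Then $L_tf(x)=A_tf(x)$ at every regular point $x\in D_t$. The same is true at the atoms of $X_t$ if all $f\circ\ell_j$ with $t_j>t$ are differentiable at $t$.
\end{proposition}

A bounded Borel function $f$ is in the \emph{domain of the extended generator} if there is a Borel function $\xi$ such that, for every $s>0$, the process $f(X_t)-f(X_s)-\int_s^t\xi(r,X_r)dr$, $t\ge s$, is well defined and is a local martingale.

Let $\Hi$ be the Hilbert transform and $\calH^1=\{v\in L^1:\Hi v\in L^1\}$ the real Hardy space. Let $\calW$ be the space of compactly supported absolutely continuous functions $g$ with $g'\in\calH^1$. The norm of the Sobolev space $H^{1/2}$ and the capacity of an open set $O$ are
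$$
\|v\|^2=\|v\|_2^2+\iint\frac{(v(x)-v(y))^2}{(x-y)^2}\,dx\,dy,\qquad
\Cp(O)=\inf\{\|v\|^2:v\ge1\text{ a.e. on }O\}.
$$
For other sets we take the infimum over open supersets. This is a countably subadditive Choquet capacity \cite[\S2.1]{FOT}, whose null sets are the sets of logarithmic capacity zero.

We write $f\in\calS$ if, for every compact $K\subset U$ and every $\eps>0$, there are $g\in\calW$ and an open set $O$ such that
$$
\Cp(O)<\eps\qquad\text{and}\qquad f=g\ \text{ on }K\setminus O.
$$

\begin{theorem}\label{T}
Let $(X_t)$ be of type {\rm(F)} or {\rm(M)}, and let $f:\RR\to\RR$ be a Borel function.
\begin{enumerate}
\item[(i)] The process $(f(X_t))_{t\ge s}$ is a semimartingale for every $s>0$ if and only if $f\in\calS$ and each $f\circ\ell_j$ is right-continuous and locally of finite variation on $(0,t_j)$.
\item[(ii)] A bounded $f$ is in the domain of the extended generator if and only if $f\in\calS$ and each $f\circ\ell_j$ is locally absolutely continuous on $(0,t_j)$.
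\item[(iii)] Let $f$ be in that domain. Then almost every point of $U$ is regular, and for almost every $t$ we have $L_tf(X_t)=A_tf(X_t)$ almost surely. For every $s>0$,
\begin{equation}\label{ito}
f(X_t)-f(X_s)-\int_s^tA_rf(X_r)\,dr,\qquad t\ge s,
\end{equation}
is a local martingale.
\end{enumerate}
\end{theorem}

In particular, when there are no atoms, \eqref{ito} applies to every bounded $f$ for which $f(X_t)$ is a semimartingale. The class $\calS$ contains the locally Lipschitz functions and the step functions. It does not contain all monotone functions, nor all absolutely continuous ones (Note \ref{N:ex}). The theorem is false for the Cauchy process (Note \ref{N:cauchy}). Like the theorem in \cite{Bryc}, it concerns positive times; we do not treat the additional condition needed at time zero.

\section{Elementary formulas and auxiliary estimates}\label{S:aux}

\subsection{The coefficients and smooth functions}
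For type (F) put $\Phi_t(w)=w+t\phi(w)$, so that $\im\Phi_t(w)=(1-t\Psi(w))\im w$. We use the following known facts \cite{BB,BWZ}. The function $F_t$ maps $\CC^+$ conformally onto $\{w\in\CC^+:t\Psi(w)<1\}$, has inverse $\Phi_t$, and extends continuously to $\RR$. The singular part of the law of $X_t$ is $(1-t/t_0)\delta_{\ell_0(t)}$ if $t\Psi(0)<1$, and is zero otherwise. Since $\phi_t(z)=(z-F_t(z))/t$, the Nevanlinna representation reads
\begin{equation}\label{nev}
\phi_t(z)=\gamma_t+\int\Big(\frac1{z-y}+\frac y{1+y^2}\Big)k_t(y)\,dy,\qquad \gamma_t=\re\phi_t(i).
\end{equation}
Primes will denote derivatives in the space variable.

\begin{lemma}\label{L:coef}
For both types the following holds.
\begin{enumerate}
\item[(a)] The set $D$ is open, and $b,k$ are real analytic on $D$. The continuous part of the law of $X_t$ is carried by $D_t$, and its density $p_t(x)$ is smooth and positive on $D$. The sets $E_n=\{(t,x):1/n\le t\le n,\ |x|\le n,\ k_t(x)\ge1/n\}$ are compact.
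\item[(b)] On $D$ we have $\partial_tk=-(bk)'$, $\partial_t\arg(b-i\pi k)=\pi k'$, and
$$
b_t'(x)=\pv\int\frac{k_t(x)-k_t(y)}{(y-x)^2}\,dy\le\frac1t.
$$
\item[(c)] The set $Z$ of those $x\in U$ for which $k_t'(x)=0$ whenever $(t,x)\in D$ has no accumulation point in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For type (M), the claim about $p$ is read from \eqref{ASC}, and $b,k$ do not depend on $q$. So it is enough to consider type (F).

Suppose that $w\in\CC^+$ and that $x=\Phi_t(w)$ is real. Then $t\Psi(w)=1$, and hence
\begin{equation}\label{rephi}
\re\Phi_t'(w)=2t(\im w)^2\int\frac{1+u^2}{|w-u|^4}\,\sigma(du)>0.
\end{equation}
The local inverse of $\Phi_t$ is analytic in $(t,z)$ and agrees with $F_t(z)$ for $\im z>0$. Thus $w=F_t(x)$, and $F$ continues analytically near $(t,x)$. Since $\pi tk_t=\im F_t$, the points that arise in this way are exactly those of $D$. Also $p_t=tk_t/|F_t|^2$.

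Choose $w_0\in\CC^+$ with $n\Psi(w_0)\le1/4$. The Cauchy--Schwarz inequality gives $|\phi(w)-\phi(w_0)|\le|w-w_0|\sqrt{\Psi(w)\Psi(w_0)}$. So for $(t,x)\in E_n$ and $w=F_t(x)$ we have $|w-w_0|\le2|x-\Phi_t(w_0)|$ and $\im w\ge\pi/n^2$. These points $w$ lie in a compact subset of $\CC^+$. Passing to the limit in $\Phi_t(w)=x$ shows that $E_n$ is closed.

Differentiating $\Phi_t(F_t(z))=z$ gives $\partial_tF_t=-\phi_tF_t'$, so $\partial_t\phi_t=-\phi_t\phi_t'$. This yields the first two identities in (b). The third follows from \eqref{nev}, and $tb_t'=1-\re F_t'<1$ by \eqref{rephi}.

If $k_t$ were constant on a component of $D_t$, then by continuity it would be constant on $\RR$. By \eqref{nev}, $\phi_t$ and hence $\phi$ would be constant. So the zeros of $k_t'$ do not accumulate in $D_t$, which gives (c).
\end{proof}

For type (M) and $y\in D_t$ we have $N_t(x,dy)=\varrho_t(x,y)k_t(y)(y-x)^{-2}dy$, where
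$$
\varrho_t(x,y)=\frac{(q)_\infty^2(qe^{2i\vartheta})_\infty(qe^{-2i\vartheta})_\infty}
{(qze^{i\vartheta})_\infty(qze^{-i\vartheta})_\infty(qe^{i\vartheta}/z)_\infty(qe^{-i\vartheta}/z)_\infty}.
$$
This function is analytic and positive for $x,y$ near $\overline{D_t}$, and $\varrho_t(y,y)=1$. For both types, $N_t(x,\cdot)$ is carried by $D_t$ when $x\in D_t$.

A \emph{box} is a product $J\times I$ of open intervals whose closure is a compact subset of $D$. The explicit formulas show that for $t\in J$ and $x$ in the support of $X_t$,
\begin{equation}\label{Nbound}
N_t(x,dy)\le C(y-x)^{-2}dy\quad\text{on }I.
\end{equation}
For $x\in I$ the reverse inequality holds too, with another constant, and $\int(1\wedge(y-x)^2)N_t(x,dy)\le C$.

\begin{lemma}\label{L:smooth}
Let $f\in C_b^2$, $t>0$, $x\in\RR$, and put $\nabla f(x,y)=\frac{\partial}{\partial x}\frac{f(y)-f(x)}{y-x}$. Then
\begin{equation}\label{Lsmooth}
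L_tf(x)=\begin{cases}
\gamma_tf'(x)+\int\big(\nabla f(x,y)+\frac{yf'(x)}{1+y^2}\big)k_t(y)\,dy&\text{for type {\rm(F)}},\\[1mm]
(1-q)\int\nabla f(x,y)\,m_t(dy;qz,q/z)&\text{for type {\rm(M)}},
\end{cases}
\end{equation}
and $L_tf=A_tf$ on $D_t$. For $s>0$, the process $(X_t)_{t\ge s}$ is a semimartingale with no continuous martingale part, and its jumps have the compensator $N_t(X_{t-},dy)dt$. For $u\in C_c^\infty(D)$, the process
\begin{equation}\label{dynkin}
u(t,X_t)-\int_0^t(\partial_r+A_r)u(r,X_r)\,dr
\end{equation}
is a bounded martingale.
\end{lemma}

\begin{proof}
\emph{Type (F).} With $P=P_{t,t+h}(x,\cdot)$ let
$$
\sigma_h(dy)=\frac{(y-x)^2}{h(1+y^2)}P(dy),\qquad c_h=\int\frac{(y-x)(1+xy)}{h(1+y^2)}P(dy).
$$
By \eqref{PF},
$$
c_h+\int\frac{1+yz}{z-y}\,\sigma_h(dy)=\frac{(z-x)\phi_{t+h}(z)}{z-x-h\phi_{t+h}(z)}\longrightarrow\phi_t(z).
$$
Taking $z=i$ shows that $c_h\to\gamma_t$ and that the total masses converge. Hence $\sigma_h\to k_t(y)(1+y^2)^{-1}dy$ weakly. Now
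$$
\int\frac{f(y)-f(x)}hP(dy)=c_hf'(x)+\int\big((1+y^2)\nabla f(x,y)+yf'(x)\big)\sigma_h(dy),
$$
and the last integrand is bounded and continuous. This proves \eqref{Lsmooth}. The real part of the boundary value of \eqref{nev} gives $L_tf=A_tf$ on $D_t$.

Let $r_z(x)=1/(z-x)$ and $G=\Phi_s\circ F_t$. Then $P_{s,t}r_z=r_{G(z)}$ and $\partial_tG=-\phi_tG'$, while $L_tr_z=\phi_t(z)r_z^2$. Therefore $\partial_tP_{s,t}r_z=P_{s,t}L_tr_z$, and $f(X_t)-\int_s^tL_rf(X_r)dr$ is a martingale for $f=r_z$ and for its conjugate. Linear combinations of these functions approximate every $f\in C_c^2$ in the norm of $C_b^2$ (take Riemann sums for the Poisson integral of $f$). We stop when $|X|$ exceeds a given level, pass to the limit, and then remove the restriction on the support by dominated convergence. This gives a local martingale for every bounded $f\in C^2$.

\emph{Type (M).} Formula \eqref{Lsmooth}, for $f\in C_b^2$ and for polynomials, is \cite[Theorem 1.1]{BW14} after rescaling. Conditional moments are polynomials in $x,s,t$, so $\partial_tP_{s,t}f=P_{s,t}L_tf$ for polynomials $f$. The supports are bounded on bounded time intervals, so the martingale property extends to $C^2$. Since $b_t(x)=\pv\int k_t(y)(x-y)^{-1}dy$ on $D_t$, the equality $L_tf=A_tf$ amounts to
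$$
\int\frac{\varrho_t(x,y)-1}{x-y}\,k_t(y)\,dy=0.
$$
The left side is analytic for $|q|<|z|<1/|q|$. For $1<z<1/|q|$ we have $x-y=z\sqrt{t+\tau}\,|1-e^{i\vartheta}/z|^2$. So the left side is a multiple of the difference between the total masses of $m_t(dy;qz,1/z)$ for the given $q$ and for $q=0$, and it vanishes.

In both cases \cite[Theorem II.2.42]{JS} identifies $X$ as a semimartingale with the stated characteristics. It\^o's formula and \eqref{Nbound} give \eqref{dynkin}.
\end{proof}

\subsection{An energy estimate}\label{S:energy}
Let $\Lambda v=\Hi v'$; this is the Fourier multiplier with symbol $|\cdot|$. For smooth $v$,
\begin{equation}\label{Lambda}
\Lambda v(x)=\frac1\pi\,\pv\int\frac{v(x)-v(y)}{(x-y)^2}\,dy.
\end{equation}
If $v\in\calW$, integration by parts shows that almost every $x$ is regular and satisfies \eqref{Lambda}. The commutator of $\Lambda$ with a function from $C_c^\infty$ is bounded on $L^2$, so $\calW$ is stable under multiplication by smooth functions.

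Fix a box $J\times I$ with $J=(s_0,s_1)$, and $\chi\in C_c^\infty(J\times I)$. Constants $C$ may depend on these choices. Put $\calD_tv=(\partial_t+A_t)(\chi v)$. If $v\in\calW$, or if $v$ is smooth with all derivatives in $L^2$, then
\begin{equation}\label{dec}
\calD_tv=\chi\,(b_tv'-\pi k_t\Lambda v)+R_tv,\qquad \E|R_tv(X_t)|^2\le C\|v\|_2^2.
\end{equation}
Indeed, for $x\notin I$ we have $|\calD_tv(x)|\le C\|v\|_2$ by \eqref{Nbound}. For $x\in I$,
$$
\calD_tv(x)=\chi b_tv'(x)+v(x)(\partial_t+A_t)\chi(t,x)+\pv\int(v(y)-v(x))\chi(t,y)N_t(x,dy).
$$
By Taylor's formula, the density of $\chi(t,y)N_t(x,dy)$ is
$$
\frac{\chi(t,x)k_t(x)}{(y-x)^2}+c(t,x)\frac{1_{|y-x|<1}}{y-x}+O\Big(\frac1{1+(y-x)^2}\Big),
$$
with $c$ bounded. The last two terms give operators that are bounded on $L^2$.

From now on let $0\le\chi\le1$, with $\chi=1$ on a smaller box $J_1\times I_1$.

\begin{lemma}\label{L:energy}
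Let $T\ge s_0$ be a stopping time, and put $\delta=\Pr(T<s_1)$ and $e_t(x)=\chi(t,x)\Pr(T\le t\mid X_t=x)$. Then $\int_J\|e_t\|^2dt\le C\delta$.
\end{lemma}

\begin{proof}
It is enough to prove the bound for $u_t=p_te_t$. We have $0\le u_t\le C$ and $\|u_t\|_2^2\le C\delta$. By \eqref{dec}, for $t\in J$,
\begin{equation}\label{dual}
\E\big[1_{T\le t}\calD_tv(X_t)\big]=\int u_t\,(b_tv'-\pi k_t\Lambda v)\,dx+O(\sqrt\delta\,\|v\|_2).
\end{equation}
Let $\rho_\eps\geq0$ be an even mollifier, and put $u_t^\eps=\rho_\eps*u_t$ and $v_t=\rho_\eps*u_t^\eps$. Optional stopping in \eqref{dynkin} gives
$$
u_t^\eps(y)=\E\big[1_{T\le t}\chi(T,X_T)\rho_\eps(X_T-y)\big]+\int_{s_0}^t\E\big[1_{T\le r}\calD_r(\rho_\eps(\cdot-y))(X_r)\big]dr.
$$
Thus $t\mapsto u_t^\eps(y)$ is right-continuous, has finite variation, and vanishes at both ends of $J$. Since $d(u^\eps)^2\le2u^\eps du^\eps$, we get $\int_Ju_t^\eps(y)\,du_t^\eps(y)\ge0$. Integrating in $y$,
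$$
0\le\E\big[1_{T<s_1}\chi(T,X_T)v_T(X_T)\big]+\int_J\E\big[1_{T\le t}(\calD_tv_t)(X_t)\big]dt,
$$
where $\calD_t$ acts on $v_t$ as a function of $x$ alone. The first term is at most $C\delta$, so \eqref{dual} gives
\begin{equation}\label{en1}
\int_J\int u_t\,(\pi k_t\Lambda v_t-b_tv_t')\,dx\,dt\le C\delta.
\end{equation}
Only the values of $b,k$ on the box matter here. For the rest of this proof we extend them smoothly, so that they are constant for large $|x|$ and $\inf k>0$. For $c=b_t$ or $c=k_t$,
$$
\|\rho_\eps*(cu_t)-cu_t^\eps\|_2\le C\eps\|u_t\|_2,\qquad \|(u_t^\eps)'\|_2=\|\Lambda u_t^\eps\|_2\le C\|u_t\|_2/\eps.
$$
So \eqref{en1} remains true with both $u_t$ and $v_t$ replaced by $u=u_t^\eps$. Finally, $\int buu'=-\frac12\int b'u^2$, and by \eqref{Lambda}
$$
\pi\int ku\Lambda u=\frac\pi2\int u^2\Lambda k+\frac12\iint k(x)\frac{(u(x)-u(y))^2}{(x-y)^2}\,dx\,dy.
$$
Hence $\int_J\|u_t^\eps\|^2dt\le C\delta$, and Fatou's lemma ends the proof.
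\end{proof}

\begin{lemma}\label{L:hit}
For a Borel set $B\subset I_1$ let $\Pi(B)=\Pr(X_t\in B\text{ for some }t\in J_1)$. Then $C^{-1}\Cp(B)\le\Pi(B)\le C\Cp(B)$.
\end{lemma}

\begin{proof}
Let $J_2\subset J_1$ be a compact interval. For compact $K\subset I_1$ let $T_K$ be the first $t\in J_2$ with $X_t\in K$, and $T_K=\infty$ if there is none.

For the upper bound we may take $B$ open. Given a compact $K\subset B$, mollification produces a smooth $v\ge0$ with $v\ge1$ on $K$ and $\|v\|^2\le2\Cp(B)$. Apply \eqref{dynkin} between $T=T_K$ and $s_1$, and then \eqref{dual} and Lemma \ref{L:energy}:
$$
\delta\le\E\big[1_{T<s_1}\chi(T,X_T)v(X_T)\big]=-\int_J\E\big[1_{T\le t}\calD_tv(X_t)\big]dt\le C\sqrt\delta\,\|v\|.
$$
So $\delta\le C\Cp(B)$, and we let $J_2\times K$ increase to $J_1\times B$.

For the lower bound we may take $B$ compact, by Choquet's theorem. Fix $J_2$, and let $K_n$ be the closed $1/n$-neighborhood of $B$. For $T=T_{K_n}$ and $t\in J_2$ we have $e_t=1$ a.e. on $K_n$. Lemma \ref{L:energy} gives $|J_2|\Cp(B)\le C\Pr(T_{K_n}<\infty)$. The compensator of the jumps is continuous in time, so $X$ is quasi-left-continuous. Hence these probabilities decrease to $\Pr(T_B<\infty)$.
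\end{proof}

\subsection{A localized F. and M. Riesz theorem}
The centered maximal function satisfies $|\calM e(x+y)-\calM e(x)|\le\calM(e(\cdot+y)-e)(x)$. So $\|\calM e\|\le C\|e\|$ by the $L^2$ maximal theorem, and
\begin{equation}\label{max}
\Cp\{\calM e>c\}\le C\|e\|^2/c^2.
\end{equation}

\begin{lemma}\label{L:riesz}
Let $h,e\in H^{1/2}$, where $h$ is real with compact support and $0\le e\le1$. Suppose that the distributions $(1-e)h'$ and $(1-e)\Lambda h$ are finite measures. Then there are $g\in\calW$ and an open set $O$ such that $h=g$ a.e. outside $O$ and $\Cp(O)\le C\|e\|^2$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\psi_Q$, indexed by the dyadic intervals $Q$, be the orthonormal basis generated by a compactly supported Daubechies wavelet of class $C^3$. We use two standard facts \cite{Meyer}. First, this is an unconditional basis of $\calH^1$. Second, the coefficients $d_Q=\langle h',\psi_Q\rangle$ satisfy $\sum|Q|d_Q^2\le C\|h\|^2$, and in $H^{-1/2}$ the distribution $h'$ equals $\sum d_Q\psi_Q$ plus a finite combination of scaling functions. Here and below the sums run over $|Q|\le1$.

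Let $\Theta_Q$ be the compactly supported primitive of $\psi_Q$, and $e_Q$ the mean of $e$ over $Q$. The series
$$
h_0=\sum d_Q\Theta_Q,\qquad h_1=\sum(1-e_Q)d_Q\Theta_Q
$$
converge in $H^{1/2}$ to compactly supported functions. Since $h-h_0\in C_c^2\subset\calW$, the hypothesis holds for $h_0$ as well. We have
\begin{equation}\label{para}
h_1'-(1-e)h_0'=\sum d_Q(e-e_Q)\psi_Q,\qquad
\Lambda h_1-(1-e)\Lambda h_0=\sum d_Q(e-e_Q)\Hi\psi_Q.
\end{equation}
Put $\omega_Q(x)=(1+\operatorname{dist}(x,Q)/|Q|)^{-3}$. The vanishing moments of the wavelet give $|\psi_Q|+|\Hi\psi_Q|\le C|Q|^{-1/2}\omega_Q$. So the $L^1$ norms of the terms in \eqref{para} add up to at most
$$
C\sum|d_Q|\Big(\int(e-e_Q)^2\omega_Q\Big)^{1/2}\le C\|h\|\Big(\sum\frac1{|Q|}\int(e-e_Q)^2\omega_Q\Big)^{1/2}\le C\|h\|\,\|e\|.
$$
In the last step we used Jensen's inequality and $\sum_{Q\ni y}|Q|^{-2}\omega_Q(x)\le C(x-y)^{-2}$.

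Consequently $h_1'+i\Hi h_1'$ is a finite measure whose Fourier transform vanishes on a half-line. By the F. and M. Riesz theorem it is absolutely continuous, that is, $h_1'\in\calH^1$. Multiply the wavelet coefficients of $h_1'$ by $(1-e_Q)^{-1}$ if $e_Q\le1/2$, and by zero otherwise. By unconditionality the result is in $\calH^1$. So
$$
g=h-h_0+\sum_{e_Q\le1/2}d_Q\Theta_Q
$$
has a representative in $\calW$. If $e_Q>1/2$, then $\calM e>c$ on the support of $\Theta_Q$, with an absolute constant $c>0$. We take $O=\{\calM e>c\}$ and use \eqref{max}.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Proposition \ref{P:paths}]
Let $V=1/k$ on $D$. For type (F), Lemma \ref{L:coef}(b) gives
$$
(\partial_t+A_t)V=V\Big(b_t'(x)+\pv\int_{D_t}\frac{k_t(x)-k_t(y)}{(y-x)^2}\,dy\Big)\le2b_t'V\le\frac2tV.
$$
For type (M) there is an extra term, which comes from $\varrho_t-1=O(|y-x|)$. It is at most $CV\int_{D_t}|k_t(x)-k_t(y)|\,|y-x|^{-1}dy\le CV$, because $k_t$ is H\"older continuous. In both cases $(\partial_t+A_t)V\le CV$ for $s\le t\le s'$.

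Let $T\ge s$ be a stopping time, and restrict to the event that $T<s'$ and $(T,X_T)\in E_m$. For large $n$ put $T_n=s'\wedge\inf\{t\ge T:(t,X_t)\notin E_n\}$. Since $E_n$ is compact and jumps from $D$ land in $D$, we have $(T_n,X_{T_n})\in D$. If $T_n<s'$, then $|X_{T_n}|\ge n$ or $V(T_n,X_{T_n})\ge n$. Apply \eqref{dynkin} to $\eta e^{-Ct}V$, where $\eta\in C_c^\infty(D)$, $0\le\eta\le1$, and $\eta=1$ near $E_n$. Letting $\eta$ increase to $1_D$, we see that the expectation of $V(T_n,X_{T_n})$ on our event is at most $me^{Cs'}$. So the probability that $T_n<s'$ tends to zero. Thus a path that is in $D$ at a stopping time stays afterwards, on each bounded time interval, in a compact subset of $D$.

It remains to treat the lines. For type (F) and $x=\ell_0(t)$, let $\eps\to0$ in $\im F_t(x+i\eps)/\eps$, which tends to the reciprocal of the mass of the atom. By \eqref{nev} we get $1+tN_t(x,\RR)=(1-t/t_0)^{-1}$, so $N_t(x,\RR)=1/(t_0-t)$. For $s<t_0$, the expected number of jumps from the line during $(s,t_0)$ is therefore
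$$
\int_s^{t_0}\frac{1-t/t_0}{t_0-t}\,dt=\Pr(X_s=\ell_0(s)).
$$
Such a jump lands in $D$. By the previous paragraph, the number of these jumps is at most $1_{X_s=\ell_0(s)}$, so it equals this indicator. Before the jump the path is outside $D$ at rational times. Hence it is on the line at those times, and then at all times by right-continuity.

For type (M), only finitely many lines are present after time $s$. They are disjoint from each other and from $\overline D$ during their lifetimes. By right-continuity the path stays in the union of $\overline D$ and the lines, so before $t_j$ it can leave $\ell_j$ only by a jump. It cannot remain there until $t_j$, because $X_{t_j-}=X_{t_j}$ almost surely and $X_{t_j}$ has no atom at $\ell_j(t_j)\in\partial D_{t_j}$. The measure $N_t(\ell_j(t),\cdot)$ is carried by $D_t$ and by the lines of larger index.
\end{proof}

In both cases $N_t(\ell_j(t),\RR)$ is finite and continuous on $(0,t_j)$. It follows that, for $t<t'<t_j$,
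\begin{equation}\label{stay}
\Pr\big(X=\ell_j\text{ on }[t,t']\ \big|\ X_t=\ell_j(t)\big)=\exp\Big(-\int_t^{t'}N_r(\ell_j(r),\RR)\,dr\Big)>0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:point}]
Let $x\in D_t$ be regular. Then $|f(y)-f(x)|/|y-x|$ is locally integrable, so the principal value in \eqref{A} exists. By Lemma \ref{L:smooth} we may subtract a smooth function and assume that $f(x)=f'(x)=0$. The function $\omega(r)=r^{-2}\int_{|y-x|<r}|f|$ is then bounded and tends to zero with $r$.

For type (F), the continuous part of $h^{-1}P_{t,t+h}(x,\cdot)$ has the density
$$
K_h(y)=\frac{k_{t+h}(y)}{|y-x-h\phi_{t+h}(y)|^2},
$$
which converges on $D_t\setminus\{x\}$ to the density $K_0$ of $N_t(x,\cdot)$. By \eqref{Lsmooth}, the integrals of functions from $C_b^2$ that vanish near $x$ also converge. By Scheff\'e's lemma, $h^{-1}P_{t,t+h}(x,\cdot)\to N_t(x,\cdot)$ in total variation outside every neighborhood of $x$.

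In a small fixed neighborhood $B$ of $x$ we have $|y-x-h\phi_{t+h}(y)|\ge c(h+|y-x|)$ for small $h$. So there is no singular part in $B$. Moreover $K_h\le Ch^{-2}$ on $B$, and $|K_h-K_0|\le Ch|y-x|^{-3}$ for $y\in B$ with $|y-x|>h$. Therefore
$$
\Big|\int_BfK_h-\int_{B\cap\{|y-x|>h\}}fK_0\Big|\le C\sum_{j\ge0}2^{-j}\omega(2^jh)\longrightarrow0,
$$
and $L_tf(x)=A_tf(x)$.

For type (M), let $P^0$ be the transition probability with $q=0$. By \eqref{ASC}, $P_{t,t+h}(x,dy)=(\varrho_t(x,y)+O(h))P^0_{t,t+h}(x,dy)$, uniformly in $y$. The bounds above give $\int|f(y)|P^0_{t,t+h}(x,dy)\to0$. So the claim follows from type (F), applied to $f\varrho_t(x,\cdot)$.

Finally let $x=\ell_j(t)$. Remove from $h^{-1}P_{t,t+h}(x,\cdot)$ its atom at $\ell_j(t+h)$, which by \eqref{stay} contributes $(f\circ\ell_j)'(t)$ to the limit. The total mass of the rest tends to $N_t(x,\RR)$, again by \eqref{stay}. Its masses on the other lines converge to those of $N_t(x,\cdot)$ by \eqref{Lsmooth}. Its density converges on $D_t$ to that of $N_t(x,\cdot)$, pointwise by the explicit formulas, and hence in $L^1$ by Scheff\'e's lemma. This gives the second line of \eqref{A}.
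\end{proof}

\begin{proof}[Proof of Theorem \ref{T}: sufficiency, and part (iii)]
\emph{Regular points.} Let $f\in\calS$ be bounded, and take $K,\eps,g,O$ as in the definition of $\calS$. Choose $v\ge1$ on $O$ with $\|v\|^2<\eps$. For almost every $x$ with $v(x)<1/2$ we have $x\notin O$ and
$$
\int_O\frac{dy}{(y-x)^2}\le4\int\frac{(v(y)-v(x))^2}{(y-x)^2}\,dy<\infty.
$$
If such an $x$ is interior to $K$ and regular for $g$, then it is regular for $f$. The set $\{v\ge1/2\}$ has measure at most $4\eps$, so almost every point of $U$ is regular. Together with Proposition \ref{P:point}, this will give the first assertions of (iii) once (ii) is proved. We also note that $f'=g'$ a.e. on $\{f=g\}$.

\emph{Before $\zeta$.} Let $f$ satisfy the condition in (i), and fix $0<s<s'$. By Proposition \ref{P:paths},
\begin{multline}\label{lines}
f(X_{t\wedge\zeta})-f(X_s)=\sum_j\int_{(s,t\wedge\zeta]}1_{\{r<t_j,\ X_{r-}=\ell_j(r)\}}\,d(f\circ\ell_j)(r)\\
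+\sum_{s<r\le t\wedge\zeta}\big(f(X_r)-f(X_{r-})\big).
\end{multline}
The first sum is predictable and of finite variation. The second has a bounded number of non-zero terms, and for bounded $f$ its compensator is obtained from $N$. So \eqref{lines} is a semimartingale, and under the condition in (ii) its drift is $\int_s^{t\wedge\zeta}A_rf(X_r)dr$.

\emph{After $\zeta$.} Given $\eps>0$, choose a compact $E\subset D$ that contains $\{(t,X_t):\zeta\le t\le s'\}$ with probability at least $1-\eps$. Cover $E$ by finitely many boxes $J_1\times I_1$. By Lemma \ref{L:hit} we can choose $g\in\calW$ and an open set $O$ such that $f(x)=g(x)$ on the compact set $G=\{(t,x)\in E:x\notin O\}$, and such that $S=\inf\{t\ge\zeta:(t,X_t)\notin G\}$ satisfies $\Pr(S<s')\le2\eps$.

Let $\eta\in C_c^\infty(D)$ equal one near $E$. The mollifications $g_n$ of $g$ converge uniformly, and $g_n'\to g'$, $\Lambda g_n\to\Lambda g$ in $L^1$. By \eqref{dec} and a partition of unity we may pass to the limit in \eqref{dynkin}. So \eqref{dynkin} is a martingale for $u=\eta g$.

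The function $d=f-\eta g$ vanishes on $G$, and $(t,X_{t-})\in G$ for $\zeta<t\le S$. So on $[\zeta,S]$ the process $d(t,X_t)$ can change only at time $S$, and only if $X$ jumps then. Hence $f(X_{t\wedge S})$ is a semimartingale. If $f$ is bounded, this single jump is bounded, and its compensator has the absolutely convergent density $\int d(t,y)N_t(X_t,dy)$. The drift of $f(X)$ on $(\zeta,S]$ thus has the integrable density
$$
A_t(\eta g)(t,X_t)+\int d(t,y)N_t(X_t,dy)=A_tf(X_t).
$$
The equality holds for almost every $t$, because the law of $X_t$ is absolutely continuous on $D_t$. Since $\eps$ and $s'$ are arbitrary, localization gives sufficiency in (i) and (ii), and shows that \eqref{ito} is a local martingale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}: necessity]
Suppose that $f(X)$ is a semimartingale after every positive time. Condition on the event that $X=\ell_j$ on $[t,t']$, which has positive probability by \eqref{stay}. This preserves the semimartingale property. A deterministic semimartingale is right-continuous and of finite variation, so $f\circ\ell_j$ is as required in (i). If $f$ is in the domain of the extended generator, then the first sum in \eqref{lines} is absolutely continuous, by uniqueness of the canonical decomposition. So $f\circ\ell_j$ is as required in (ii).

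It remains to show that $f\in\calS$. For $x_0\in U\setminus Z$, choose boxes as in Section \ref{S:energy} with $x_0\in I_1$ and $k'\ne0$ on $\overline J\times\overline I$. We will show that, for $\eta\in C_c^\infty(I_1)$, the function $\eta f$ agrees with an element of $\calW$ outside a set of arbitrarily small capacity. This is enough. Indeed, a compact subset of $U$ contains finitely many points of $Z$, these have a neighborhood of small capacity, and on the rest we use a partition of unity.

By Lemma \ref{L:hit}, $\Cp\{x\in I_1:|f(x)|>n\}\to0$. So we may replace $f$ by $\eta\cdot(\beta\circ f)$, where $\beta$ is smooth and bounded, with $\beta(y)=y$ for $|y|\le n$. Thus we assume that $f$ is bounded, has compact support in $I_1$, and that $Y=f(X)$ is a semimartingale on $\overline J$.

Let $Y=Y_{s_0}+M+B$ be its canonical decomposition. Given $\delta>0$, choose a stopping time $T\geq s_0$ with $\Pr(T<s_1)\le\delta$ such that $M$ and the variation of $B$ are bounded up to time $T$. Below, $C$ does not depend on $\delta$, while $C_*$ may.

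\smallskip
\emph{Step 1: approximation in $H^{1/2}$.} The predictable set $\{t:Y_{t-}\ne f(X_{t-})\}$ is countable. The compensator does not charge it, so it almost surely contains no jump time of $X$. Therefore
$$
\E\int_{s_0}^{T\wedge s_1}\!\!\int(f(y)-f(X_t))^2N_t(X_t,dy)\,dt\le\E\sum_{s_0<t\le T\wedge s_1}(\Delta Y_t)^2<\infty.
$$
Let $e_t$ correspond to $T$ as in Lemma \ref{L:energy}. By that lemma and the lower bound for $N_t$, there is $t\in J_1$ with
$$
\|e_t\|^2\le C\delta,\qquad\iint_{I_1\times I_1}(1-e_t(x))\frac{(f(y)-f(x))^2}{(y-x)^2}\,dx\,dy<\infty.
$$
Put $\kappa=\min(1,2-2e_t)$ and $h=\kappa f$. The inequality
$$
|h(x)-h(y)|\le\kappa(x)|f(x)-f(y)|+\|f\|_\infty|\kappa(x)-\kappa(y)|
$$
shows that $h\in H^{1/2}$. Choose mollifications $h_n\in C_c^\infty(I_1)$ with $h_n\to h$ in $H^{1/2}$ and $\|h_{n+1}-h_n\|^2\le8^{-n}\delta$. Redefine $h$ as $\lim h_n$ wherever the limit exists. By \eqref{max}, the open set
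$$
O=\big(I_1\cap\{\calM e_t>1/2\}\big)\cup\bigcup_{n\ge1}\{|h_{n+1}-h_n|>2^{-n}\}
$$
has capacity at most $C\delta$. Outside $O$ we have $h_n\to h$ uniformly, and $h=f$ almost everywhere.

Let $S=T\wedge s_1\wedge\inf\{t\in J_1:X_t\in O\}$. By Lemma \ref{L:hit}, $\Pr(S<s_1)\le C\delta$. For $t\in J_1$ with $t<S$, both $X_t$ and $X_{t-}$ lie outside $O$, and $Y_t=h(X_t)$. The last equality holds first at rational times, and then at all times by right-continuity. From now on $e_t$ denotes the function of Lemma \ref{L:energy} that corresponds to $S$.

\smallskip
\emph{Step 2: the drift is a measure in space and time.} Let $\varphi\in C_c^\infty(J_1\times I_1)$, and put $\Xi_t=\varphi(t,X_t)$ and $W^n=h_n(X)-Y$. Since $\Xi$ has no continuous martingale part,
\begin{equation}\label{parts}
\int_{(s_0,S]}\Xi_-\,dW^n=\Xi_SW^n_S-\Delta\Xi_S\Delta W^n_S-\int_{(s_0,S]}W^n_-\,d\Xi-\sum_{s_0<t<S}\Delta\Xi_t\Delta W_t^n.
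\end{equation}
The first two terms on the right are bounded by $C\|\varphi\|_\infty$. The expectation of the third tends to zero by \eqref{dynkin}, because $W^n_{t-}\to0$ uniformly for $t\in J_1$, $t\le S$. The expectation of the fourth tends to zero by the Cauchy--Schwarz inequality. Indeed, $\E\sum(\Delta\Xi_t)^2<\infty$, and \eqref{Nbound} and the bounds following it give
$$
\E\sum_{t\in J_1,\ t<S}(\Delta W^n_t)^2\le\E\sum_{t\in J_1}\big((h_n-h)(X_t)-(h_n-h)(X_{t-})\big)^2\le C\|h_n-h\|^2.
$$
By the choice of $T$ we also have $|\E\int_{(s_0,S]}\Xi_-\,dY|\le C_*\|\varphi\|_\infty$. So \eqref{parts} yields
$$
\limsup_n\Big|\int_{J_1}\E\big[1_{t<S}\,\varphi(t,X_t)\calD_th_n(X_t)\big]dt\Big|\le C_*\|\varphi\|_\infty.
$$
On $J_1\times I_1$ we have $\Pr(t<S,X_t\in dx)=(1-e_t)p_t\,dx$. Insert \eqref{dec}; the remainder contributes at most $C\|\varphi\|_\infty$. In the main term we may pass to the limit, since $h_n'$ and $\Lambda h_n$ converge in $H^{-1/2}$ and $\int_J\|e_t\|^2dt<\infty$. After absorbing $p$ into $\varphi$ we obtain
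\begin{equation}\label{meas}
\Big|\int_{J_1}\lambda_t(\varphi(t,\cdot))\,dt\Big|\le C_*\|\varphi\|_\infty,\qquad
\lambda_t(v)=\big\langle b_th'-\pi k_t\Lambda h,\,(1-e_t)v\big\rangle.
\end{equation}

\smallskip
\emph{Step 3: two different times.} By \eqref{meas}, the functional on its left side is given by a finite signed measure. Let $\nu$ be the time marginal of the total variation of this measure, and $\dot\nu$ the density of the absolutely continuous part of $\nu$. Taking $\varphi(t,x)=\alpha(t)v(x)$, we get $|\lambda_t(v)|\le\dot\nu(t)\|v\|_\infty$ for almost every $t$. By separability, the exceptional set can be chosen independently of $v\in C_c^\infty(I_1)$.

When $e_t\in H^{1/2}$, this bound extends to all bounded $v\in H^{1/2}$ with compact support in $I_1$. Indeed, $(1-e_t)(\rho_\eps*v)$ is bounded in $H^{1/2}$ and converges in $L^2$, so it converges weakly in $H^{1/2}$.

By Lemma \ref{L:energy} there are two such times $t'\ne t''$ in $J_1$ with $\|e_{t'}\|^2+\|e_{t''}\|^2\le C\delta$. Define $e$ by $1-e=(1-e_{t'})(1-e_{t''})$. Then $\|e\|^2\le C\delta$, and
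$$
(1-e)(b_{t'}h'-\pi k_{t'}\Lambda h),\qquad(1-e)(b_{t''}h'-\pi k_{t''}\Lambda h)
$$
are finite measures on $I_1$. By Lemma \ref{L:coef}(b) and the choice of the box, $\arg(b_t-i\pi k_t)\in(-\pi,0)$ is strictly monotone in $t$. So $b_{t'}k_{t''}-b_{t''}k_{t'}$ does not vanish on $\overline I$. Solving the linear system, we see that $(1-e)h'$ and $(1-e)\Lambda h$ are finite measures on $I_1$. Off the support of $h$, we have $h'=0$, and $\Lambda h$ is smooth and $O(x^{-2})$ at infinity. So both are finite measures on $\RR$.

\smallskip
\emph{Step 4: conclusion.} Apply Lemma \ref{L:riesz}, and multiply the resulting function by a cutoff from $C_c^\infty(I_1)$ that equals one on the support of $f$. We obtain $g\in\calW$ supported in $I_1$, and an open set $O'\subset I_1$ with $\Cp(O')\le C\delta$, such that $f=g$ a.e. outside $O'$. On the event that $X$ avoids $O'$ during $J_1$, the right-continuous processes $f(X)$ and $g(X)$ agree almost surely at rational times, and hence throughout $J_1$. Both inequalities of Lemma \ref{L:hit} now give
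$$
\Cp\{f\ne g\}\le C\,\Pi(\{f\ne g\})\le C\,\Pi(O')\le C\delta.
$$
Since $\delta$ is arbitrary, $f\in\calS$.
\end{proof}

\appendix
\section{Notes}\label{S:notes}

\begin{note}
The generators for general free L\'evy processes and for $q$-Meixner processes were asked for in \cite{Bryc}. Anshelevich \cite{Ans} found the former, under finite variance, on spaces of twice differentiable functions in $C_0$ and $L^p$, and studied their closures. Bryc and Weso\l owski \cite{BW14} found the latter on $C_b^2$. Our proof of \eqref{Lsmooth} for type (F) adapts their weak convergence argument. Generators of other quadratic harnesses appear in \cite{BW15,WZ}, and those of the related time-homogeneous processes in \cite{FHS}. Wang \cite{Wang} uses Anshelevich's formula to characterize classical free Brownian motion by a martingale problem. The contribution of the present paper is Theorem \ref{T}, which makes no smoothness assumption on $f$ and includes the converse.
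\end{note}

\begin{note}
By \cite{CJPS}, the semimartingale functions of a Markov process are, in a suitable local sense, the differences of excessive functions. For Brownian motion they are the differences of convex functions. Fukushima \cite{Fuk} characterized them, for symmetric processes, by a bound on the Dirichlet form in the supremum norm, and \eqref{meas} is an analog of that bound. These criteria allow singular drifts. Their absence here comes from the dependence on time used in Step 3.

That $q$-Brownian motion looks locally like a Cauchy process with drift was shown in \cite{BWang}. The equation for $\phi_t$ in the proof of Lemma \ref{L:coef} is the complex Burgers equation, which goes back in this setting to Voiculescu. The function $h_1$ in Lemma \ref{L:riesz} is a paraproduct in the sense of Bony and Coifman--Meyer, and the argument for \eqref{max} follows \cite{Kin}.
\end{note}

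\begin{note}\label{N:ex}
Compactly supported functions in $L\log L$ with mean zero belong to $\calH^1$. So $\calS$ contains every locally absolutely continuous $f$ with $f'$ locally in $L\log L$. It contains the step functions because points have capacity zero.

For the counterexamples take $q=\theta=\tau=0$. The Cantor measure $\mu$ has finite logarithmic energy, so $\mu(O)\le C\Cp(O)^{1/2}$. If the Cantor function agreed with $g\in\calW$ on $[0,1]\setminus O$, with $\mu(O)<1$, then $g$ would map a null set onto a set of positive measure. So the Cantor function is not in $\calS$.

Suppose now that every absolutely continuous $f$ with $f'\in L^1$ were in $\calS$. By the closed graph theorem, $f\mapsto f(X)$ would be continuous from the norm $\|f\|_\infty+\|f'\|_1$ to the semimartingale topology on $[s,s']$. The Cantor function is a uniform limit of a sequence that is bounded in this norm. By the Bichteler--Dellacherie theorem it would then give a semimartingale, contrary to Theorem \ref{T}.
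\end{note}

\begin{note}\label{N:cauchy}
For $\phi\equiv-i$, formula \eqref{PF} defines the classical symmetric Cauchy process. The $1$-potential $f$ of the Cantor measure $\mu$ is bounded and continuous. By \cite[Chapter 5]{FOT}, $f(X_t)-\int_0^tf(X_r)dr+B_t$ is a martingale, where $B$ is the continuous additive functional with Revuz measure $\mu$. This functional is non-zero and grows only when $X$ is in the Cantor set. So $f(X)$ is a semimartingale with a singular drift, although $X_t$ has no atoms. The assumption that $\phi$ is not constant therefore cannot be dropped.
\end{note}

\end{document}
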